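# Without weak König's lemma, the plane is homeomorphic to three-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihara asked whether RCA₀ proves that ℝ³ does not embed in ℝ², and whether it proves that Euclidean spaces of different dimensions are not homeomorphic. We show that both statements are equivalent to weak König's lemma. If the lemma fails, all connected polyhedra of dimension at least two without local cut points are homeomorphic. In particular, there is a computable homeomorphism between the computable points of ℝ² and those of ℝ³.

## 1. Introduction

### The problem and previous results

Stillwell [14] called the exact strength of Brouwer's invariance theorems "one of the most interesting open problems in reverse mathematics".

Over the base theory RCA₀, weak König's lemma (WKL) is equivalent to Brouwer's fixed point theorem (Shioji–Tanaka [12], building on Orevkov [9]; see Kawai [5] for a constructive version). It is also equivalent to the Jordan curve theorem (Sakamoto–Yokoyama [11]).

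The best previous result on Stillwell's problem is due to Kihara [6]. He proved that WKL is equivalent to invariance of domain, and to the statement that ℝᵐ embeds in ℝⁿ for no $m>n$. His reversal shows that if WKL fails, every Polish space embeds in ℝ³. It yields neither embeddings in the plane nor surjective maps, and he left two questions open.

1. Does RCA₀ prove that there is no topological embedding of ℝ³ into ℝ²?
2. Does RCA₀ prove that ℝᵐ is not homeomorphic to ℝⁿ whenever $m\ne n$?

The second concerns invariance of dimension in its usual form. I know of no later progress on either question.

### New results

Call a simplicial complex, or its polyhedron, *thick* if the link of every vertex is connected and contains an edge. Examples include ℝⁿ for $n\ge2$ and finite triangulated manifolds of dimension at least two, with or without boundary.

**Theorem A (RCA₀).** *If WKL fails, any two connected thick polyhedra are homeomorphic.*

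Thus the plane, three-space, the closed disc, the sphere, the torus and the Möbius band all become homeomorphic. By Kihara's theorem, every Polish space then embeds in the plane.

**Theorem B.** *Fix $m>n\ge2$. The following are equivalent over RCA₀:*

1. *WKL;*
2. *ℝᵐ does not embed in ℝⁿ;*
3. *ℝᵐ is not homeomorphic to ℝⁿ.*

*For $m>n$ and $n\le1$, statements 2 and 3 are provable in RCA₀.*

So both of Kihara's questions have negative answers, and the strength of invariance of dimension is determined for every pair of dimensions. There is also a consequence in ordinary computable analysis.

**Theorem C.** *For $m,n\ge2$ there are partial computable maps between ℝᵐ and ℝⁿ that restrict to mutually inverse homeomorphisms between the sets of computable points. They also restrict to mutually inverse homeomorphisms between the sets of points not of PA degree.*

The latter sets have full Lebesgue measure [3]. Proposition 6 adds that an embedding of ℝ³ in ℝ² cannot have a modulus of uniform continuity on any cube.

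### Method

Our construction has some resemblance to the proof of Iljazović's theorem that semicomputable closed manifolds are computable [2]. He replaces a homeomorphism that cannot be computed by *chains*. These are covers indexed by a grid, in which links with non-neighbouring indices are disjoint. Working locally, he searches for finite certificates that links are nonempty. Topology guarantees that the searches end, and certified chains of small mesh determine points.

Our chains are indexed by the vertices of a triangulation of *another* space. Iljazović's certificates rest on a partition theorem for cubes, which fails without WKL. Ours are paths, and they certify that links are both nonempty and connected. A certified chain in $Y$ patterned on $X$ then produces a finer certified chain in $X$ patterned on $Y$. Alternating gives the homeomorphism.

The main geometric ingredient is Lemma 3, which lets us join two fibres of a map on a square without disconnecting any other fibre. It builds on two known phenomena: Orevkov's retraction of the square onto its boundary [9], and Manukyan's constructive curves that cross without meeting [7]. Building homeomorphisms from approximate inverses is classical [8]. The use of connected fibres is suggested by the theory of Menger spaces [1].

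## 2. Preliminaries

Reals, open sets and continuous functions are coded as in Simpson [13]. An embedding or homeomorphism comes with a code for its inverse, as in [6]. Ambient dimensions are fixed standard integers. Put $I=[0,1]$.

A *polyhedron* is the underlying space of a simplicial complex in some $\mathbb R^N$ with rational vertices, given with a function listing the finitely many simplices that meet each bounded rational box. It is a complete separable metric space. It is *connected* if any two vertices are joined by an edge path. A *segment* always has rational endpoints and may be degenerate.

In Sections 2–6 we work in RCA₀ and fix an infinite binary tree $T$ with no path. "Computable" and "enumerable" are relative to $T$ and the given polyhedra. The reader may keep in mind the model of computable sets, where "every point" means "every computable point".

A *chart* of a map $f$ is a rational open box $B$ together with a rational piecewise linear (PL) map, with finitely many pieces, that agrees with $f$ on the part of the space inside $B$. A map is *locally PL* if it comes with an enumeration of charts covering its domain.

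Such maps are continuous. They can be composed and glued, and they can be evaluated exactly at rational points. A *path* is a locally PL map on $I$. Since the Heine–Borel theorem fails, a path may need infinitely many charts.

The first lemma is a Specker-type construction.

**Lemma 1.** *There are rational intervals $J_i=[a_i,b_i]$ with*
$$\tfrac14<a_0<b_0<a_1<b_1<\dots<\tfrac34$$
*and an enumerable family of pairs $(V,n)$ such that the rational open intervals $V$ cover ℝ, and $V\cap J_i=\emptyset$ for all $i\ge n$.*

*Proof.* Let $E_i$ be the union of the intervals of the middle-third Cantor construction indexed by strings of length $i$ in $T$. These sets are nonempty and decreasing. No real lies in all of them, since it would compute a path through $T$.

Put $c_i=\min E_i$ and $J_i=[c_i-2\cdot4^{-i},\,c_i-4^{-i}]$. As $c_i\le c_{i+1}$, these intervals are disjoint and increasing. Enumerate $(V,n)$ when $\operatorname{dist}(V,E_n)>2\cdot4^{-n}$. Then $V$ misses $J_i$ for $i\ge n$. Every real has positive distance from some $E_i$, so it lies in such a $V$. Finally, rescale affinely. ∎

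We can therefore decide which $J_i$, if any, contains a given rational.

We can also **splice**. Take a straight or constant path and, for each $i$ in a decidable set, replace its part over $J_i$ by a uniformly computable path with the same endpoints. The result is a path, because near each parameter only finitely many known replacements occur. The same applies to affine copies of the family $(J_i)$.

The second lemma is the classical triangulation of open sets, in effective form.

**Lemma 2.** *Let $X=|P|$ be a thick polyhedron, and let $U$ be its intersection with the union of an enumerated family of rational open boxes. One can uniformly enumerate a thick rational triangulation $K$ of $U$, each simplex of which lies in one of the boxes. Stars in $K$ are finite and computable, and open stars are open in $X$.*

*Proof.* Let $L_j$ consist of the simplices of the $j$-th barycentric subdivision of $P$ that lie in a box enumerated by stage $j$. These finite complexes have increasing underlying sets, whose interiors cover $U$.

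A rational simplex in an open box has positive distance from the complement of the box. So we can pass to a computable subsequence with $|L_j|\subset\operatorname{int}|L_{j+1}|$.

Let $M_j\subset L_j$ triangulate the closure of $|L_j|\setminus|L_{j-1}|$, where $L_{-1}=\emptyset$. It meets only $M_{j-1}$ and $M_{j+1}$, in disjoint sets. The complex $M_{j+1}$ subdivides the subcomplex of $M_j$ along which they meet. Extend this subdivision over the other simplices of $M_j$ that meet that subcomplex, by coning from barycentres in order of increasing dimension. This leaves the intersection with $M_{j-1}$ unchanged. The union of the resulting complexes is $K$.

Since $P$ is thick, each rational point of $X$ lies in a triangle of $P$ and has arbitrarily small polygonally connected punctured neighbourhoods. Hence each vertex link of $K$ is connected and contains an edge. ∎

## 3. Two maps from the square to the circle

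Regard $S=\mathbb R/\mathbb Z$ as a rational polygon. A *level path* of a map is a path on which that map is constant. A map is *linked* if, given two rational points with the same value, we can compute a level path joining them.

**Lemma 3.** *There are linked locally PL maps $\kappa,\nu:I^2\to S$, both zero on the top and bottom sides, such that*
$$\kappa(0,t)=t,\qquad \kappa(1,t)=0,\qquad \nu(0,t)=\nu(1,t)=t.$$
*Moreover, $\kappa$ vanishes on a nonempty open set.*

*Proof.* We work in the octagon $\Omega$ with vertices $(0,\pm1)$, $(\frac14,\pm2)$, $(\frac34,\pm2)$ and $(1,\pm1)$.

The *rows* are the horizontal strips with $y$-ranges $M=[-1,1]$, $R_i=1+J_i$ and $-R_i$. The *columns* are vertical strips with $x$-range $J_i$, or the first, third or fifth fifth of $J_i$. We call these fifths $J_i^1,J_i^2,J_i^3$.

A *ribbon* follows a route along rows and columns, occupying their full width. On it we define $h\in[0,1]$ as the distance from the right-hand wall divided by the width. In a corner rectangle, we take the minimum of the two adjacent formulas at a left turn and the maximum at a right turn. The level sets of $h$ are polygonal lines, called *strands*. Strands 0 and 1 are the *walls*.

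**The map $\kappa$.** A ribbon enters through the left side of $\Omega$ along $M$. It goes east to $J_0$, north to $R_0$, east to $J_1$, north to $R_1$, and so on. Put $\kappa=h \bmod 1$ on the ribbon and $\kappa=0$ elsewhere.

**An auxiliary map $\mu$.** A different ribbon enters along $M$ and goes east to $J_0^2$. At stage $i=0,1,\dots$ it goes

> north to $R_i$, east to $J_{i+1}^1$, south to $M$, west to $J_i^3$, south to $-R_i$, east to $J_{i+1}^2$.

```
 R_i     +---------->----------+          ^
         |                     |          |
 M       ^       +------<------+          |
                 |                        |
-R_i             +----------->------------+
       J_i^2   J_i^3       J_{i+1}^1  J_{i+1}^2
```

This ribbon does not meet itself. It crosses each rectangle $[b_i,a_{i+1}]\times M$ westwards, so $h=(1-y)/2$ there. Let
$$\Gamma=[b_0,1]\setminus\bigcup_i(a_i,b_i).$$
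Define $\mu$, modulo 1, to be $h$ on the ribbon, $(1-y)/2$ on $\Gamma\times M$, and $0$ elsewhere. The first two formulas agree on their overlap.

**Both maps are locally PL.** By Lemma 1 we can enumerate boxes covering $\Omega$, each missing all columns $J_i$ and rows $\pm R_i$ with $i\ge n$, for a known $n$.

Such a box meets only finitely many known legs of the first ribbon. The stages $i\ge n$ of the second ribbon meet it only inside $\Gamma\times M$, where the formula does not depend on $i$. So each map has a known finite description on the box.

The pieces fit continuously. The value is $0\in S$ along the walls and, for $\mu$, along $\Gamma\times\{\pm1\}$. At the endpoints $a_i,b_i$ belonging to $\Gamma$, the set $\Gamma\times M$ continues into a corner of the ribbon.

**The map $\mu$ is linked.** We can decide whether a rational point lies on the ribbon or in $\Gamma\times M$.

For rational $c\in[0,1]$, take the horizontal segment from $(b_0,1-2c)$ to $(1,1-2c)$. Over each $J_i$ with $i\ge1$, splice in the finite part of strand $c$ between $(a_i,1-2c)$ and $(b_i,1-2c)$. This gives a level path $\ell_c$ that starts on strand $c$ and passes through all of $\Gamma\times\{1-2c\}$. For $0<c<1$, the strand and $\ell_c$ together join any two rational points with value $c$.

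Now consider the value $0$. The path $\ell_0$ leads from strand 0 to $(1,1)$. The upper boundary of $\Omega$ leads from there to $(0,1)$, where strand 1 starts. Hence we can join any two rational points on the walls, on $\Gamma\times\{\pm1\}$, or on the upper or lower boundary.

It remains to join to these a rational point $(x,y)$ outside the ribbon and outside $\Gamma\times M$. There are two decidable cases.

* If $x<a_0$ or $x$ lies in some $J_i$, the vertical line through the point meets only finitely many known legs. Move vertically until a wall or the boundary is reached.
* Otherwise, move vertically to the boundary, away from the line $y=0$. This segment can meet the ribbon only by crossing a row $\pm R_i$ from wall to wall. For each $i$ we can decide whether it does. If so, splice in a level path between the two wall points.

**The map $\kappa$ is linked.** Its nonzero fibres are strands. Its two walls are joined around the boundary of $\Omega$. The same two cases handle points off the ribbon.

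**Transfer to the square.** Use a rational PL homeomorphism $\Omega\to I^2$ that equals $(x,y)\mapsto(x,(1+y)/2)$ on the two vertical sides. Then $\kappa$ is as required, while $\mu(0,t)=t$ and $\mu(1,t)=-t$. Put
$$\nu(s,t)=\mu(1-|1-2s|,\,t).$$
This map is linked on each half of the square, and the common side meets every fibre. So $\nu$ is linked. ∎

## 4. Filling a simplex

**Lemma 4.** *Let $\sigma$ be a rational simplex of dimension $n\ge2$. Let $u:\partial\sigma\to Y$ be locally PL and constant on a specified rational $(n-1)$-simplex $D$ in the interior of a facet. One can compute a locally PL extension $\bar u:\sigma\to Y$ such that:*

1. *$\bar u$ has the same image as $u$, and is constant on a specified $n$-simplex in the interior of $\sigma$;*
2. *every rational point of $\sigma$ is joined to a rational point of $\partial\sigma$ by a computable level path;*
3. *if $n=2$, then $\bar u$ is linked.*

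*Proof.* Identify $\sigma$ with $[0,2]\times I\times I^{n-2}$ by a rational PL homeomorphism that takes the closure of $\partial\sigma\setminus D$ to the face $s=0$. This is standard PL topology [10, Chapter 3].

Write $u(t,z)$ for the values on that face. They are constant on its boundary, so $t$ may be read modulo 1. Define
$$\bar u(s,t,z)=\begin{cases}u(t,z)&\text{if }s\le1,\\ u(\kappa(s-1,t),z)&\text{if }s\ge1.\end{cases}$$
This extends $u$ and satisfies 1. A rational point with $s\ge1$ is joined to the slice $s=1$ by a level path of $\kappa$. A point with $s\le1$ is joined to the face $s=0$ by a straight segment. This proves the lemma for $n\ge3$.

For $n=2$ we modify $\bar u$ on $I^2$. Call a number $j$ an *equality certificate* if it codes rationals $0\le t<t'\le1$ and a finite computation showing that $u(t)=u(t')$. This is a decidable property of $j$.

For each such $j$, transport $\nu$ affinely to the rectangle $J_j\times[t,t']$, and redefine $\bar u$ there as
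$$u\bigl(t+(t'-t)\nu\bigr).$$
Here $\nu$ is read in $[0,1]$, which is legitimate because $u(t)=u(t')$. The values on the boundary of the rectangle do not change. By Lemma 1 the modified map is locally PL, and 1 still holds.

A rational point inside one of these rectangles is joined to its left side by a level path of $\nu$. From there, or from any rational point of $I^2$ outside the rectangles, move horizontally to $s=0$. Across every rectangle on the way, splice in a level path of $\nu$. This is possible because $\nu$ takes equal values at opposite points of its vertical sides. So every rational point of $\sigma$ is still joined to the side $s=0$.

Finally, suppose that $u(t)=u(t')$ for rationals $t<t'$. Search for a certificate $j$ of this equality. The spliced horizontal paths join $(0,t)$ and $(0,t')$ to the two left corners of rectangle $j$. Both corners have $\nu=0$, so a level path joins them. This proves 3. ∎

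We record two features of this proof.

* Order the vertices of each simplex, and always take $D$ to be the specified simplex of its first facet. Then one model PL identification suffices in each dimension. These are finitely many fixed finite objects.
* The paths to the face $s=0$, and the paths attached to equality certificates, will be called *basic paths*. They depend only on $\sigma$ and the decidable list of certificates. They are paths whatever that list is.

## 5. From a certified chain to an approximate inverse

A *track* of a map $f$ is a path from a rational point $p$ to a rational point $q$ whose image under $f$ lies in the segment $[f(p),f(q)]$. Our maps will come with enumerated families of tracks.

Such a map *certifies* a segment $[y,y']$ if both endpoints have rational preimages, and every rational preimage of $y$ is joined to every rational preimage of $y'$ by an enumerated track.

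For a triangulation $K$, let $\operatorname{st}(v)$ denote the open star of a vertex. For a simplex $\sigma$, let $N(\sigma)$ be the union of the open stars of its vertices.

**Proposition 5.** *Let $K$ be a thick triangulation of $X$ as in Lemma 2. Let $g:Y\to X$ be a locally PL map that certifies every segment lying in a simplex of $K$. One can uniformly compute a locally PL map $f:X\to Y$, with tracks, such that:*

* *(a) $g(f(\sigma))\subset N(\sigma)$ for every $\sigma\in K$;*
* *(b) $f$ certifies every segment of $Y$ that lies in a chart of $g$ and is mapped by $g$ into an open star of $K$.*

*Proof.* The sets $W_v=g^{-1}(\operatorname{st}(v))$ form a chain in $Y$ patterned on $K$: they cover $Y$, and the sets attached to distinct non-adjacent vertices are disjoint.

**Searches.** For each vertex $v$, find a rational point $y_v$ with $g(y_v)=v$. For each edge $e=vw$, find a track $\gamma_e$ from $y_v$ to $y_w$. It lies in $W_v\cup W_w$.

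A *ticket for $(v,s)$*, where $s=[y,y']$ is a segment of $Y$, is a number coding $v$, $s$ and finite computations that enumerate

* a chart of $g$ that contains $s$ and shows that $g(s)\subset\operatorname{st}(v)$, and
* a track $\gamma$ of $g$ from $y_v$ to $y$.

Being a ticket is decidable. Since $[v,g(y)]\subset\operatorname{st}(v)$, the loop $\gamma\,s\,s^{-1}\gamma^{-1}$ lies in $W_v$.

Whenever $s$ lies in a chart and $g(s)\subset\operatorname{st}(v)$, a ticket for $(v,s)$ exists. Indeed, $[v,g(y)]$ lies in a simplex of $K$, so $g$ certifies it.

**Definition of $f$.** Start with the constant path at $y_v$. For every $j$ that is a ticket for $v$ and some segment, splice in the corresponding loop over $J_j$. This gives a loop $\lambda_v$ in $W_v$.

Divide each edge $e=vw$ into quarters. On these, let $f$ be successively the constant $y_v$, the loop $\lambda_v$, the track $\gamma_e$ and the loop $\lambda_w$. Specify a fixed subinterval inside the first quarter, and extend $f$ over the higher skeleta by Lemma 4.

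The extensions add no new values. Hence $f(\sigma)$ lies in the union of the sets $W_v$ for the vertices $v$ of $\sigma$. This is (a).

A ticket for $(v,s)$ determines, in every edge at $v$, a subsegment that $f$ maps affinely onto $s$. Call these subsegments *marked*. As tracks of $f$, enumerate all finite concatenations of basic paths, their reverses, and at most one marked segment, including constant paths.

**Proof of (b).** Let $s=[y,y']$ be as in (b). It has a ticket, so some marked segment maps onto it. It therefore suffices to join any two rational preimages of $y$ by basic paths, and likewise for $y'$.

Let $\rho$ be the smallest simplex of $K$ containing $g(y)$. Then $y\in W_v$ exactly when $v$ is a vertex of $\rho$. Let $\mathcal E$ be the set of edges with an endpoint in $\rho$.

By Lemma 4(2), every rational preimage of $y$ is joined by basic paths to a rational preimage on some edge. By (a), that edge belongs to $\mathcal E$.

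Conversely, every edge in $\mathcal E$ contains a rational preimage of $y$, because there is a ticket for $(v,[y,y])$ for each vertex $v$ of $\rho$.

By Lemma 4(3), any two rational preimages on the boundary of one triangle are joined by basic paths. The link of $v$ is connected and contains an edge. Passing through triangles containing $v$, we can therefore join all rational preimages on edges at $v$, for each vertex $v$ of $\rho$. Any two distinct vertices of $\rho$ span an edge in $\mathcal E$. So all rational preimages of $y$ are joined. ∎

## 6. Proof of Theorem A

### 6.1 The iteration

Let $X$ and $Y$ be connected thick polyhedra. Put $X_k=X$ for even $k$ and $X_k=Y$ for odd $k$, and let $\varepsilon_k=2^{-k}/3$. We construct triangulations $K_k$ of $X_k$ and maps $f_k:X_k\to X_{k+1}$.

**Level 0.** Let $K_0$ be the given triangulation of $X$. Carry out the construction of Proposition 5 without $g$, taking $W_v=Y$ for all $v$. Let every $y_v$ be one fixed vertex of $Y$, and let every $\gamma_e$ be constant. A ticket now consists of any segment of $Y$ and a rational polygonal path from that vertex to its first endpoint.

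Every rational point of $Y$ then has a rational preimage on every edge. Since $K_0$ is connected and thick, the proof of (b) shows that $f_0$ certifies every segment of $Y$.

**Level 1.** Use Lemma 2 to choose $K_1$ with simplices of diameter at most $\varepsilon_1$. Apply Proposition 5 to $f_0$ and $K_1$ to obtain $f_1$.

**Level $k\ge2$.** Enumerate the rational open boxes $B$ such that

* $\overline B$ lies in a chart of $f_{k-2}$;
* $f_{k-2}(\overline B\cap X_k)$ lies in an open star of $K_{k-1}$;
* both $B$ and this image have diameter at most $\varepsilon_k$.

These boxes cover $X_k$. Let $K_k$ be the triangulation given by Lemma 2. By (b), $f_{k-1}$ certifies every segment in a simplex of $K_k$. Apply Proposition 5 to $f_{k-1}$ and $K_k$ to obtain $f_k$.

**Convergence.** If $x\in\sigma\in K_k$, then both $x$ and $f_{k-1}f_k(x)$ lie in $N(\sigma)$. This set has diameter at most $3\varepsilon_k$, and for $k\ge2$ so does its image under $f_{k-2}$. Thus
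$$|f_{k-1}f_k(x)-x|\le2^{-k}\qquad(k\ge1),\tag{1}$$
$$|f_{k-2}f_{k-1}f_k(x)-f_{k-2}(x)|\le2^{-k}\qquad(k\ge2).\tag{2}$$
Apply (1) at level $k-1$ to the point $f_k(x)$, and combine it with (2). This gives
$$|f_k(x)-f_{k-2}(x)|\le3\cdot2^{-k}.$$

So the even maps converge uniformly to a map $F:X\to Y$, and the odd maps to a map $G:Y\to X$. Each $f_k$ is within $2^{-k}$ of the corresponding limit. The limits have continuous codes by [13, Lemma II.6.5].

For even $k\ge2$, (1) gives
$$|G(f_k(x))-x|\le2^{-(k-1)}+2^{-k}.$$
Continuity of $G$ at $F(x)$ yields $GF(x)=x$. Odd $k$ similarly gives $FG(y)=y$.

This proves Theorem A in every ω-model, which already answers both of Kihara's questions. For RCA₀ itself one point remains: "level $k$ is well defined" is not a $\Sigma^0_1$ statement, so we cannot simply induct on it.

### 6.2 Σ⁰₁ induction suffices

The programs for level $k$ are obtained primitive recursively from those for earlier levels. So the sequence of programs exists. We run them with all searches dovetailed, without assuming that the searches end or that the boxes cover.

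In any case, Lemma 2 gives a thick triangulation $K_k$ of an open set $U_k\subset X_k$. Levels 0 and 1 are correct as above, with $U_0=X$ and $U_1=Y$.

Call a simplex *finished* once $y_v$ and $\gamma_e$ have been found for all its vertices and edges. The program defines $f_k$, and enumerates tracks, on finished simplices only. It enumerates a chart only when the part of $X_k$ in the box is covered by finished simplices. Preimages under $f_k$ are understood to lie in finished simplices.

**Step 1: whatever is produced is correct.** The following hold at every level.

1. The enumerated tracks are paths.
2. The map $f_k$ is locally PL on each finished simplex, and its enumerated tracks are tracks.
3. For $k\ge1$, $f_k$ maps each finished simplex into the union of the finished simplices of $K_{k-1}$, and (a) holds for that simplex.

No induction is involved. Statement 1 holds outright, because basic paths are paths for any decidable list of certificates. Statement 2 at level $k$ uses only statement 1 at level $k-1$. Statement 3 uses only statements 1 and 2 at levels $k$ and $k-1$.

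**Step 2: every simplex is finished.** Let $k\ge1$, and let $s=[y,y']$ lie in a simplex of $K_{k+1}$. By the definition of $K_{k+1}$, we can find a chart of $f_{k-1}$ containing $s$. We can then compute the nonempty finite set
$$V(s)=\{v\text{ a vertex of }K_k: f_{k-1}(s)\subset\operatorname{st}(v)\}.$$
Let $A(k,s)$ be the statement:

> For every $v\in V(s)$, all simplices of $K_k$ containing $v$ are finished, and there is a ticket for $(v,s)$.

This is $\Sigma^0_1$, by $\Sigma^0_1$ bounding. Given Step 1, the proof of (b) shows that
$$A(k,s),\ A(k,[y,y])\text{ and }A(k,[y',y'])\text{ together imply that }f_k\text{ certifies }s.\tag{3}$$

For $k\ge2$, the statement $A(k,s)$ holds provided that $f_{k-1}$ certifies the following segments, for each $v\in V(s)$:

* the edges of the simplices containing $v$;
* the segment $[v,f_{k-1}(y)]$.

These are finitely many segments, each lying in a simplex of $K_k$. By (3), $A(k,s)$ therefore follows from finitely many statements $A(k-1,s')$, whose list is computable from $k$ and $s$.

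Starting from $S_k=\{s\}$, iterate this computation to obtain finite lists $S_{k-1},\dots,S_1$. This is a recursion on numbers, available in RCA₀. All statements $A(1,s')$ hold, since level 1 is correct. By $\Sigma^0_1$ induction on $j\le k$, the statement $A(j,s')$ holds for all $s'\in S_j$.

Thus $A(k,s)$ always holds. By (3), $f_k$ certifies every edge of $K_{k+1}$. Hence all searches end.

**Step 3: $U_k=X_k$.** We now know that $f_j$ is locally PL on $U_j$, and that $f_j(U_j)\subset U_{j-1}$ for $j\ge1$. By the choice of boxes,
$$x\in U_{j+2}\iff x\in U_j\text{ and }f_j(x)\in U_{j+1}.\tag{4}$$

Fix $x\in U_k$. There is a finite sequence of points with $x_k=x$ and $x_{j-1}=f_j(x_j)\in U_{j-1}$. To obtain it, apply $\Sigma^0_1$ induction on $i\le k$ to the statement that some enumerated charts of $f_k,\dots,f_{k-i+1}$ can be composed on a box around $x$.

Since $U_1=Y$, (4) gives $x_0\in U_2$. If $x_{j-1}\in U_{j+1}$, then (4) gives $x_j\in U_{j+2}$. By $\Sigma^0_1$ induction, $x\in U_{k+2}$. Therefore $U_k\subset U_{k+2}$ for every $k$.

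For a fixed point of $X$ or $Y$, one more $\Sigma^0_1$ induction shows that it lies in every $U_k$ of the appropriate parity. So all the maps $f_k$ are total and satisfy (1) and (2), and the convergence argument applies. This proves Theorem A. ∎

## 7. Consequences

**Proof of Theorem B.** The implication 1 ⇒ 2 is part of [6, Theorem 1.1], and 2 ⇒ 3 is immediate. The standard triangulations of ℝᵐ and ℝⁿ are connected and thick, so Theorem A gives 3 ⇒ 1.

The case $n=0$ is trivial. For $n=1$, let $f:\mathbb R^2\to\mathbb R$ be continuous. The function $f(z)-f(-z)$ takes opposite values at the ends of a unit semicircle. The intermediate value theorem is provable in RCA₀ [13, Theorem II.6.6], and it shows that $f$ is not injective. ∎

**Proof of Theorem C.** Let $T$ be a computable tree whose paths are the $\{0,1\}$-valued diagonally noncomputable functions. A degree computes a path through $T$ exactly when it is a PA degree. Run the construction with this tree, $X=\mathbb R^m$ and $Y=\mathbb R^n$. It gives computable codes for $F$ and $G$.

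Suppose that $x$ is not of PA degree. The sets computable from $x$ form an ω-model of RCA₀ in which $T$ has no path, and the construction produces the same codes in that model. Hence $F(x)$ is defined and computable from $x$, and $GF(x)=x$. The same holds with $F$ and $G$ exchanged. Both assertions follow. ∎

Finally, the answer to Kihara's first question changes if a modulus of uniform continuity is required. Here, much as in Iljazović's work, a certificate that persists under localization computes a point. The certificate we use is crossing parity, following Weihrauch's work on planar curves [15].

**Proposition 6 (RCA₀).** *No embedding $f:I^3\to\mathbb R^2$ has a modulus of uniform continuity.*

*Proof.* Suppose that $f$ has one. Let $\alpha,\beta$ be disjoint segments in $I^3$. By continuity of the inverse at four points, there is $\delta>0$ such that the image of each endpoint of either segment is more than $\delta$ from the image of the other segment. Using the modulus, we can find such a $\delta$ by search.

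Let $c(\alpha,\beta)$ be the crossing number modulo 2 of polygonal $\delta/3$-approximations to $f|\alpha$ and $f|\beta$ in general position. It does not depend on the choices, since linear homotopies between approximations keep the endpoints of each curve off the other curve. Thus $c$ is computable and additive under bisection. If $c(\alpha,\beta)=1$, then $f(\alpha)$ and $f(\beta)$ are at distance zero.

Embed the complete graph on five vertices in $I^3$ with straight rational edges. In any general-position polygonal drawing of this graph in the plane, the total number of crossings between disjoint edges is odd [4]. So $c=1$ for some pair of disjoint edges.

Bisect both edges repeatedly, always keeping a pair of pieces with $c=1$. The pieces shrink to two distinct points with the same image, a contradiction. ∎
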